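# Envy-free contracts are hard to approximate: a short proof without PCPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglioni, Chen and Li proved that the optimal revenue of an envy-free contract cannot be approximated within any constant factor unless P = NP, even if the algorithm is allowed a small constant amount of envy. Their proof rests on gap hardness for bounded-degree independent set, and hence on the PCP theorem. We prove the full theorem by a direct reduction from Exact Cover by 3-Sets, analysed by one pigeonhole argument. Two independent supplements extend the hardness to a fixed envy tolerance and a polynomial ratio, and give one short proof of their two approximation schemes.

## 1. The theorem

### Model

We use the model of Castiglioni, Chen and Li [CCL]. There are $n$ agents and $m$ tasks. Task $j$ has reward $r_j$. If agent $i$ works on it, she pays a cost $c_{ij}$ and succeeds with probability $p_{ij}$. All these numbers are rationals in $[0,1]$, and every task $j$ has some agent with $p_{ij}r_j\ge c_{ij}$.

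A *contract* partitions the tasks into possibly empty bundles $S_1,\dots,S_n$ and sets a share $\alpha_j\in[0,1]$ for each task. It must satisfy the *effort constraints*
$$\alpha_jp_{ij}r_j\ge c_{ij}\qquad\text{for all } i \text{ and } j\in S_i .$$
The value of a bundle $B$ to agent $i$, and the principal's revenue, are
$$U_i(B)=\sum_{j\in B}\max\{\alpha_jp_{ij}r_j-c_{ij},0\},\qquad \mathrm{Rev}=\sum_i\sum_{j\in S_i}(1-\alpha_j)p_{ij}r_j .$$

A contract is *$\varepsilon$-envy-free* ($\varepsilon$-EF) if $U_i(S_i)\ge U_i(S_h)-\varepsilon$ for all $i,h$. It is *envy-free* (EF) if this holds with $\varepsilon=0$.

EF contracts always exist. Give each task the least share at which some agent's effort constraint holds, and assign it to that agent; then all values are zero. Let $\mathrm{OPT}$ be the maximum revenue of an EF contract.

### Statement

The following is the main hardness theorem of [CCL] (Theorem 3.2 there), with an explicit $\varepsilon$.

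**Theorem 1.** *Let $C\ge1$ be a constant and let $\varepsilon=1/(100\lceil C\rceil)$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm computes, for every instance, an $\varepsilon$-EF contract with revenue at least $\mathrm{OPT}/C$.*

### Previous proofs

To our knowledge, the only previous proof is the one in [CCL]. It starts from the fact that, for every constant gap, there is a degree bound $k$ for which independent set is NP-hard with that gap [AFWZ, T]. This fact requires the PCP theorem and a further amplification. The reduction transfers the gap to revenue, with $\varepsilon=1/(24Ck^2)$, where $k$ grows with $C$.

Chen, Chen and Yamashita [CCY, Theorem 3.1] recently proved the analogous result for welfare under exact envy-freeness. They use the same kind of graph construction, with Zuckerman's PCP-based hardness theorem [Z]. Their envy margin shrinks with the size of the graph, so it does not give a constant $\varepsilon$.

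There is also an elementary reduction from Partition in [CCL, Theorem 3.4]. It rules out ratios below $5/2$ for three agents under exact envy-freeness, but it does not tolerate a constant $\varepsilon$ either.

### What is new

Section 2 is a complete proof of Theorem 1 whose only external ingredient is the NP-completeness of Exact Cover by 3-Sets. It needs no gap problem, degree bound or amplification, and $\varepsilon$ is linear in $1/C$. It also reproves the welfare theorem of [CCY].

Two ingredients are borrowed:

- Encoding exact cover with one agent per triple and a limited supply of dummy items goes back to Lenstra, Shmoys and Tardos [LST]. See [BD] for the related hardness of max-min allocation.
- The efficient agent with cost $1/2$, whose pay is envied by weak zero-cost agents, comes from [CCL].

The new step is to let the dummy items carry the revenue. We arrange that earning high revenue from even one of them certifies an exact cover, while an exact cover lets us earn it from many of them at once.

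Sections 3 and 4 are supplements and are not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

Increasing $C$ only weakens the algorithm's guarantee, so we may assume that $C$ is an integer. Then $\varepsilon=1/(100C)$.

An instance of *Exact Cover by 3-Sets* consists of a set $X$ of $3q$ elements and three-element subsets $T_1,\dots,T_s$ of $X$. The question is whether some $q$ of these triples are pairwise disjoint, and so cover $X$ exactly. This problem is NP-complete [K; GJ, problem SP2]. We may assume $s\ge q\ge1$.

**Construction.** There are $2s$ agents: one *worker* $i$ for each triple $T_i$, and $s$ *specialists*. The tasks are the $3q$ elements of $X$, called *small tasks*, and $2s-q$ *big tasks*. Since $2s-q\ge s$, we can designate a different big task for each specialist as her *specialty*. All rewards are $1$.

| Agent and task | Success probability | Cost |
|---|---|---|
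| a specialist and her own specialty | $1$ | $1/2$ |
| any other pair of an agent and a big task | $15\varepsilon$ | $0$ |
| worker $i$ and a small task in $T_i$ | $3\varepsilon$ | $0$ |
| any other pair of an agent and a small task | $0$ | $0$ |

Workers have zero cost on every task, so this is a valid instance. It is built in polynomial time.

**If there is an exact cover, then $\mathrm{OPT}\ge 2s/5$.**

Give each of the $q$ workers in the cover her triple, at share $1$. Give each specialist her specialty, and each of the remaining $s-q$ workers one of the remaining $s-q$ big tasks, all at share $3/5$. The effort constraints hold.

Each worker values her own bundle at $9\varepsilon$. Each specialist values hers at $3/5-1/2=1/10\ge9\varepsilon$. To any agent, someone else's bundle is either three small tasks or one big task that is not her specialty, so it is worth at most $9\varepsilon$. Thus the contract is EF. Each of the $s$ specialists yields revenue $2/5$.

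**If there is no exact cover, then every $\varepsilon$-EF contract has revenue at most $30\varepsilon s$.**

Suppose that some specialist holds her specialty. By the effort constraint, its share is at least $1/2$. Every other agent therefore values that specialist's bundle at $7.5\varepsilon$ or more, and so must value her own bundle at $6.5\varepsilon$ or more.

There are $2s$ agents and only $2s-q$ big tasks, so at least $q$ agents hold no big task. A small task is worth at most $3\varepsilon$, so each of these agents holds at least three small tasks of positive value to her. That is, she is a worker who holds her entire triple. Bundles are disjoint, so we have $q$ disjoint triples, a contradiction.

Hence no specialist holds her specialty, and
$$\mathrm{Rev}\le 3q\cdot3\varepsilon+(2s-q)\cdot15\varepsilon\le30\varepsilon s .$$

**Conclusion.** An algorithm as in the theorem returns revenue at least $0.4\,s/C$ if there is an exact cover, and at most $30\varepsilon s=0.3\,s/C$ otherwise. It therefore decides an NP-complete problem in polynomial time. ∎

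**Remark (why no PCP is needed).** In the independent-set reduction, each envy constraint concerns one edge. A partial solution earns partial revenue, so the gap must already be present in the source problem. Here, one specialist working on her specialty forces everyone to be compensated. A partial cover therefore unlocks none of the high revenue.

**Remark (welfare).** The welfare of a contract is $\sum_i\sum_{j\in S_i}(p_{ij}r_j-c_{ij})$. By the effort constraints, it is at least the revenue. Our upper bound $30\varepsilon s$ bounds the total expected reward, and hence also the welfare. Its proof did not use that every task is assigned. So Theorem 1 also holds for welfare, whether or not tasks may be left unassigned. This gives [CCY, Theorem 3.1] and extends it to constant additive envy.

## 3. Supplement: a fixed tolerance and a polynomial ratio

In Theorem 1, as in [CCL], the tolerance $\varepsilon$ shrinks as the ratio grows. One more layer in the construction removes this dependence.

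**Theorem 2.** *Fix $\gamma>0$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm computes, for every instance, a $\frac1{15}$-EF contract with revenue at least $\mathrm{OPT}/m^{1/3-\gamma}$.*

*Proof.* Put $\varepsilon=1/15$ and take an exact cover instance as before.

A *block* consists of $s$ workers, $3q$ small tasks and $s-q+1$ big tasks. The workers' probabilities and costs are as in the table of Section 2. One big task of the block is called its *key*. A block has $\ell=s+2q+1\ge4$ tasks.

Let $k=\ell^a$, where $a\ge2$ is an integer constant chosen below, and let $N=k^3\ell$. The instance consists of the following.

- There are $k^2$ disjoint blocks.
- There are $k$ specialists. The keys are divided among them so that each *owns* $k$ keys. On a key she owns, a specialist has probability $1$ and cost $1/2$.
- There are $N$ *premium tasks* and one *expert*. On a premium task, the expert has probability $1$ and cost $1/2$, and each specialist has probability $k/(5N)$ and cost $0$.

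All rewards are $1$. All unspecified probabilities and costs are $0$.

*Suppose there is an exact cover.* In each block, give the cover workers their triples at share $1$. Give the key to its owner and one big task to each remaining worker, at share $3/5$. Give all premium tasks to the expert at share $1/2$. The effort constraints hold.

As before, a worker values her own bundle at $9\varepsilon$ and every other bundle at most that. A specialist values her own bundle at $k/10$, the expert's at $k/10$, and all others at $0$. The expert values every bundle at $0$. So the contract is EF, and $\mathrm{OPT}\ge N/2$.

*Suppose there is no exact cover,* and consider an $\varepsilon$-EF contract. If a key were held by its owner, every worker in its block would need value at least $6.5\varepsilon$. At least $q$ of these workers would hold no big task of that block, so they would hold their entire triples. This would give an exact cover. Hence specialists get value only from premium tasks.

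Some specialist holds at most $N/k$ premium tasks, so she values her own bundle at most $1/5$. Let $h$ be the number of premium tasks held by the expert. Their shares are at least $1/2$, so this specialist's envy constraint gives
$$\frac{hk}{10N}\le\frac15+\frac1{15},\qquad\text{that is,}\qquad h\le\frac{8N}{3k}.$$
The expert's premium tasks yield revenue at most $h/2$. The other premium tasks yield at most $k/5\le N/(5k)$ in total, and the block tasks yield at most $k^2\ell=N/k$. Therefore
$$\mathrm{Rev}\le\Big(\frac43+\frac15+1\Big)\frac Nk<\frac{3N}k .$$

Any algorithm with ratio at most $k/6$ thus distinguishes the two cases. Finally, $m=k^2\ell+k^3\ell\le\ell^{3a+2}$, so
$$k/6\ge\ell^{a-2}\ge m^{(a-2)/(3a+2)}.$$
Choose $a$ so that the last exponent is at least $1/3-\gamma$. For fixed $a$, the instance has polynomial size. ∎

## 4. Supplement: one proof of both approximation schemes

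A contract is *EF1* if, for all $i,h$ with $S_h\neq\emptyset$, some $j\in S_h$ satisfies $U_i(S_i)\ge U_i(S_h\setminus\{j\})$.

For a fixed number of agents, [CCL, Theorems 4.3 and 4.4] give two schemes with revenue at least $\mathrm{OPT}-\varepsilon$. One returns an $\varepsilon$-EF contract. The other returns an EF1 contract, by guessing every agent's optimal utility and adapting its grids to the guesses.

Geometric rounding removes the guessing, gives both guarantees at once, and makes the revenue loss multiplicative. The list trimming in Step 2 below is a standard technique [PY, W]. The passage from multiplicative envy to EF1 is as in [CCL].

**Theorem 3.** *Fix $n$. Given an instance of bit length $L$ and $\eta\in(0,1]$, one can compute in time $\mathrm{poly}(L,1/\eta)$ a contract with $\mathrm{Rev}\ge(1-\eta)\mathrm{OPT}$ and*
$$U_i(S_i)\ge(1-\eta)\,U_i(S_h)\qquad\text{for all } i,h. \tag{1}$$
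*For $\varepsilon\in(0,1]$ and $\eta=\varepsilon/m$, this contract is both $\varepsilon$-EF and EF1, and has revenue at least $\mathrm{OPT}-\varepsilon$.*

*Proof.* Let $\lambda=1+1/\lceil(2m+2)/\eta\rceil$, so that $\lambda^{-(2m+2)}\ge e^{-\eta}\ge1-\eta$.

The *profile* of a contract on a subset of the tasks is the vector of the $n^2+1$ nonnegative numbers $\mathrm{Rev}$ and $U_i(S_h)$. Profiles add over tasks. Two profiles $v,w$ are *within a factor* $F$ if $w/F\le v\le Fw$ coordinatewise.

**Step 1: polynomially many shares suffice.** Let $B_j$ consist of $0$, $1$, and those numbers $c_{ij}/(p_{ij}r_j)$ that are defined and lie in $[0,1]$. As a function of $\alpha_j\in[0,1]$, an agent's value for task $j$ is a nonnegative multiple of $\max\{\alpha_j-b,0\}$ for some $b\in B_j$. For a fixed assignee, the revenue from task $j$ is a nonnegative multiple of $1-\alpha_j$.

Take an optimal EF contract and fix its allocation $S^*$. Confine each share to a closed interval between consecutive points of $B_j$ that contains its present value. On this box, maximizing revenue under the effort and EF constraints is a linear program of size $\mathrm{poly}(L)$. Let $\alpha^*$ be an optimal vertex. By Cramer's rule it has bit length $\mathrm{poly}(L)$. So there is an integer $K$, given by a fixed polynomial in $L$, such that every distance $|\alpha_j^*-b|$ with $b\in B_j$ is either $0$ or at least $2^{-K}$.

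Define
$$D_j=B_j\cup\Big(\{\,b\pm2^{-K}\lambda^t:\ b\in B_j,\ t=0,1,2,\dots\}\cap[0,1]\Big).$$
Only exponents $t=O(Km/\eta)$ contribute, so $D_j$ can be listed in polynomial time.

Round each $\alpha_j^*$ up to the nearest point $\bar\alpha_j$ of $D_j$. This preserves the effort constraints.

Suppose $\alpha_j^*\notin D_j$, and let $b\in B_j$. Then $\alpha_j^*$ lies in the closed interval with endpoints $b+\sigma2^{-K}\lambda^t$ and $b+\sigma2^{-K}\lambda^{t+1}$, for some sign $\sigma$ and some $t\ge0$. So does $\bar\alpha_j$, because the upper endpoint either belongs to $D_j$ or exceeds $1$. Thus rounding preserves the sign of $\alpha_j-b$ and changes its magnitude by a factor of at most $\lambda$.

It follows that the profiles of $(S^*,\bar\alpha)$ and $(S^*,\alpha^*)$ are within a factor $\lambda$.

**Step 2: enumerate and trim.** An *option* for task $j$ is an agent together with a share in $D_j$ that satisfies her effort constraint. The *signature* of a profile replaces each positive coordinate $v$ by $\lfloor\log_\lambda v\rfloor$, and each zero by a special symbol. Profiles with the same signature are within a factor $\lambda$.

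Start with a list containing only the empty contract. For $j=1,\dots,m$, extend every member of the list by every option for task $j$, and keep one extension per signature. At the end, output a member of largest revenue among those satisfying (1).

Every positive coordinate lies in $[\mu,m]$, where $\mu$ is the least positive coordinate in the profile of any option (take $\mu=1$ if there is none). Since $\mu$ has polynomial bit length and $n$ is fixed, there are $\mathrm{poly}(L,1/\eta)$ signatures. Each is computed by exact comparisons with powers of $\lambda$. So the algorithm runs in polynomial time.

After step $j$, some member of the list has a profile within a factor $\lambda^j$ of the profile of $(S^*,\bar\alpha)$ on the first $j$ tasks. This follows by induction: adding the same option to both contracts preserves the factor, and trimming costs one more factor $\lambda$.

By Step 1, the final list therefore contains a contract whose profile is within a factor $\lambda^{m+1}$ of that of $(S^*,\alpha^*)$. Its revenue is at least $\lambda^{-(m+1)}\mathrm{OPT}\ge(1-\eta)\mathrm{OPT}$. Writing $U^*$ for values under $\alpha^*$, it also satisfies
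$$U_i(S_i)\ge\lambda^{-(m+1)}U_i^*(S_i^*)\ge\lambda^{-(m+1)}U_i^*(S_h^*)\ge\lambda^{-(2m+2)}U_i(S_h),$$
which implies (1). So the output has both required properties.

**The case $\eta=\varepsilon/m$.** Bundle values and $\mathrm{OPT}$ are at most $m$, so both the envy and the revenue loss are at most $\varepsilon$. Deleting the task that $i$ values most from a nonempty $S_h$ leaves value at most
$$(1-1/m)\,U_i(S_h)\le(1-\eta)\,U_i(S_h)\le U_i(S_i).$$
Hence the contract is EF1. ∎

In particular, unless P = NP, no reduction with a fixed number of agents can prove Theorem 1.
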